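# Skew products of topological graphs are coaction crossed products: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaliszewski and Quigg proved that the C\*-algebra of a skew-product topological graph $E\times_\kappa G$ is a crossed product of $C^*(E)$ by a coaction of the locally compact group $G$. We give a short proof, in full generality, by showing that the two algebras have the same Hilbert space representations. It needs no duality theorem, no uniqueness theorem and no multiplier correspondences.

## 1. Introduction

Let $E=(E^0,E^1,r,s)$ be a topological graph: $E^0$ and $E^1$ are locally compact Hausdorff spaces, $r\colon E^1\to E^0$ is continuous, and $s\colon E^1\to E^0$ is a local homeomorphism. Let $G$ be a locally compact group and $\kappa\colon E^1\to G$ a continuous map. The skew product $F=E\times_\kappa G$ is given by
$$F^i=E^i\times G,\qquad s_F(e,g)=(s(e),g),\qquad r_F(e,g)=(r(e),\kappa(e)g).$$
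Write $X$ and $Y$ for the graph correspondences of $E$ and $F$, over $A=C_0(E^0)$ and $B=C_0(F^0)$. Write $(k_X,k_A)$ and $(k_Y,k_B)$ for their canonical maps into $C^*(E)$ and $C^*(F)$. Let $B(G)$ be the Fourier–Stieltjes algebra, the dual space of $C^*(G)$.

**Theorem** (Kaliszewski–Quigg [KQ]). *There is a coaction $\delta$ of $G$ on $C^*(E)$ determined by*
$$\delta(k_A(a))=k_A(a)\otimes1,\qquad (\mathrm{id}\otimes\phi)\,\delta(k_X(\xi))=k_X\big((\phi\circ\kappa)\xi\big)\tag{1}$$
*for $a\in A$, $\xi\in X$ and $\phi\in B(G)$. There is an isomorphism $\Phi\colon C^*(E\times_\kappa G)\to C^*(E)\rtimes_\delta G$ with*
$$\Phi(k_B(a\otimes f))=j(k_A(a))\,j_G(f),\qquad \Phi(k_Y(\xi\otimes f))=j(k_X(\xi))\,j_G(f)\tag{2}$$
*for $f\in C_0(G)$. It carries the action of $G$ by right translation to the dual action.*

No countability, amenability or row-finiteness is assumed, and $E$ may have sources.

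### Previous results

For directed graphs and discrete groups, the theorem is due to Kaliszewski, Quigg and Raeburn [KQRa, Theorem 2.4], who use the gauge-invariant uniqueness theorem. The case of topological graphs and abelian groups appears in [DKQ].

The general case is [KQ, Theorem 3.1]. Its proof rests on two substantial results:

- Landstad duality for coactions [Q];
- the identification of $C^*(E)$ with Rieffel's generalized fixed-point algebra of $C^*(F)$, taken from the proof of [DKQ, Theorem 5.6].

The explicit form of the coaction, of which (1) is the sliced version, is obtained by a second argument [KQ, §4 and Appendix]. That argument uses multiplier correspondences, functoriality of Cuntz–Pimsner algebras [KQRo1], and coactions on correspondences [KQRo2].

Hall [H] extended the theorem to topological quivers, also in the framework of [KQRo1, KQRo2]. General results identifying coaction crossed products with Cuntz–Pimsner algebras, under suitable hypotheses, are in [KQRo2, Theorem 4.4] and [Ki].

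### What is new

The contribution is the proof. It uses none of the results above, only the universal properties of the two algebras and the basic facts recalled in §2. One argument gives both the explicit coaction and the explicit isomorphism.

A representation of the Hilbert module $Y$ is a representation of the Hilbert module $X$ together with a representation of $C_0(G)$ commuting with $A$. We compare the two remaining graph relations under this correspondence.

- The Cuntz–Pimsner relation is an inclusion between two subspaces, and these subspaces are the same for $E$ and for $F$.
- The left-module relation for $F$ has two parts, one for each coordinate of $r_F(e,g)=(r(e),\kappa(e)g)$. The first is the left-module relation for $E$. The second is covariance for $\delta$.

The subspace form of the Cuntz–Pimsner relation is known; see Meyer and Sehnem [MS, Proposition 2.16]. We include its short proof. Recognizing a coaction crossed product by its representations is Raeburn's point of view [R]. The construction in §3 is a Hilbert space version of the twisting by a unitary in [KQ, §4] and [KQRo2, Proposition 3.2].

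## 2. Definitions and standard facts

Square brackets denote closed linear spans, and $\odot$ is the algebraic tensor product. Tensor products of C\*-algebras are minimal. Nondegenerate homomorphisms are extended to multiplier algebras without change of notation.

### Graph algebras

We follow [Ka], with the range and source conventions of [KQ]. The Hilbert $A$-module $X$ is the completion of $C_c(E^1)$ for
$$\xi\cdot a=\xi\,(a\circ s),\qquad \langle\xi,\eta\rangle(v)=\sum_{s(e)=v}\overline{\xi(e)}\eta(e).$$
Pointwise multiplication gives an action of $C_b(E^1)$ on $X$ by adjointable operators, nondegenerate on $C_0(E^1)$. The left action $\varphi(a)$ of $a\in A$ is multiplication by $a\circ r$.

A vertex is *regular* if it has a neighbourhood $V\subset r(E^1)$ with $r^{-1}(V)$ compact [Ka, Proposition 2.8]. The regular vertices form an open set $E^0_{\rm rg}$, and the ideal $J_E=C_0(E^0_{\rm rg})$ acts on $X$ by compact operators.

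An *$E$-pair* $(t,\pi)$ on a Hilbert space $H$ is a linear map $t\colon X\to\mathcal B(H)$ and a nondegenerate representation $\pi$ of $A$ on $H$ such that
$$t(\xi)^*t(\eta)=\pi(\langle\xi,\eta\rangle).$$
The map $\xi\otimes w\mapsto t(\xi)w$ is then a unitary from $X\otimes_\pi H$ onto $K=[t(X)H]$. So $K$ carries a nondegenerate representation $\rho$ of $C_0(E^1)$, the *edge representation*, with
$$\rho(h)t(\xi)=t(h\xi)\qquad(h\in C_b(E^1)).$$
The pair is *Cuntz–Krieger* if
$$\pi(a)|_K=\rho(a\circ r)\quad(a\in A),\tag{CK1}$$
$$\pi(J_E)H\subset K.\tag{CK2}$$

These are the usual relations. Indeed, (CK1) says that $\pi(a)t(\xi)=t(\varphi(a)\xi)$. The usual second relation is $\pi(a)=t^{(1)}(\varphi(a))$ for $a\in J_E$, where $t^{(1)}(\theta_{\xi,\eta})=t(\xi)t(\eta)^*$. Given (CK1), its two sides agree on $K$, and its right side vanishes on $K^\perp$. So it says that $\pi(J_E)K^\perp=0$, which is (CK2) after taking adjoints.

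The algebra $C^*(E)$ is generated by $k_X(X)$ and $k_A(A)$, and $k_A$ is nondegenerate. Its universal property says that $\sigma\mapsto(\sigma\circ k_X,\sigma\circ k_A)$ is a bijection from its nondegenerate representations to the Cuntz–Krieger $E$-pairs. We write $\sigma=t\times\pi$.

### Slices

Let $C=C^*(G)$ act on $L$ in its universal representation, and let $u\colon G\to M(C)$ be the canonical map. Putting $\phi(g)=\phi(u_g)$ makes $B(G)$ a subalgebra of $C_b(G)$, and $B(G)\cap C_0(G)$ is dense in $C_0(G)$ [E]. Every $\phi\in B(G)$ is a vector functional on $L$. The slice maps $S_\phi=\mathrm{id}\otimes\phi$ separate operators, and $S_\phi\circ(\sigma\otimes\mathrm{id})=\sigma\circ S_\phi$ for nondegenerate homomorphisms $\sigma$.

Let $Z$ be locally compact Hausdorff and $c\colon Z\to G$ continuous. Then $u\circ c$ is a unitary multiplier of $C_0(Z,C)=C_0(Z)\otimes C$. For a nondegenerate representation $R$ of $C_0(Z)$, define the unitary
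$$W_R(c)=(R\otimes\mathrm{id})(u\circ c).$$
It commutes with $R(C_b(Z))\otimes1$. With $cd$ denoting the pointwise product, we have
$$W_R(cd)=W_R(c)W_R(d),\qquad S_\phi(W_R(c))=R(\phi\circ c).\tag{3}$$
Given a second such $R',c'$ and a bounded operator $V$ between the two Hilbert spaces,
$$(V\otimes1)W_R(c)=W_{R'}(c')(V\otimes1)\iff VR(f\circ c)=R'(f\circ c')V\ \text{ for all }f\in C_0(G).\tag{4}$$
Indeed, slicing shows that the left equation is equivalent to the right one for all $f\in B(G)$. One passes from $B(G)$ to $C_0(G)$ by density, and from $C_0(G)$ to $C_b(G)$ by nondegeneracy.

For a nondegenerate representation $\mu$ of $C_0(G)$, put $W_\mu=W_\mu(\mathrm{id}_G)$.

### Coactions

We follow [EKQR, Appendix A]. A *coaction* of $G$ on a C\*-algebra $D$ is an injective nondegenerate homomorphism $\delta\colon D\to M(D\otimes C)$ such that
$$(\delta\otimes\mathrm{id})\circ\delta=(\mathrm{id}\otimes\delta_G)\circ\delta,\qquad[\delta(D)(1\otimes C)]=D\otimes C,$$
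where $\delta_G(u_g)=u_g\otimes u_g$. A *covariant representation* $(\sigma,\mu)$ consists of nondegenerate representations of $D$ and $C_0(G)$ on one Hilbert space with
$$(\sigma\otimes\mathrm{id})\delta(x)=W_\mu(\sigma(x)\otimes1)W_\mu^*\qquad(x\in D).$$
The crossed product $P=D\rtimes_\delta G$ comes with nondegenerate homomorphisms $j\colon D\to M(P)$ and $j_G\colon C_0(G)\to M(P)$, and $P=[j(D)j_G(C_0(G))]$. Its universal property says that $\tau\mapsto(\tau\circ j,\tau\circ j_G)$ is a bijection from its nondegenerate representations to the covariant representations. The dual action of $g\in G$ fixes $j(D)$ pointwise and sends $j_G(f)$ to $j_G(f(\,\cdot\,g))$.

## 3. The coaction

Put $D=C^*(E)$. For a Cuntz–Krieger $E$-pair $(t,\pi)$ on $H$, let $U=W_\rho(\kappa)$, a unitary on $K\otimes L$, and define
$$t'(\xi)=U(t(\xi)\otimes1).$$
Then $(t',\pi\otimes1)$ is an $E$-pair on $H\otimes L$, because $U$ is isometric. It satisfies (CK1) because $U$ commutes with $\rho(a\circ r)\otimes1$. It satisfies (CK2) because $[t'(X)(H\otimes L)]=K\otimes L$. By (3),
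$$S_\phi(t'(\xi))=t\big((\phi\circ\kappa)\xi\big).\tag{5}$$

Choose $t\times\pi$ faithful, use it to regard $D$ as a subalgebra of $\mathcal B(H)$, and put $\delta=t'\times(\pi\otimes1)$. Then (1) holds. We check that $\delta$ is a coaction.

*Nondegeneracy.* The unitary $U$ is a multiplier of $N=\rho(C_0(E^1))\otimes C$, so $UN=N=NU$. Since $[C_0(E^1)X]=X$ and $U$ commutes with $\rho(C_0(E^1))\otimes 1$,
$$[t'(X)(1\otimes C)]=[UN(t(X)\otimes1)],\qquad[(1\otimes C)t'(X)]=[NU(t(X)\otimes1)].$$
Both spaces therefore equal $[t(X)\odot C]$. Thus
$$[\delta(\mathcal V)(1\otimes C)]=[\mathcal V\odot C]$$
for $\mathcal V=t(X)$ and $\mathcal V=t(X)^*$, and trivially for $\mathcal V=\pi(A)$. This property passes to products and closed sums of subspaces, so it holds for $\mathcal V=D$. Multiplying by $D\otimes1$ gives $[\delta(D)(D\otimes C)]=D\otimes C$. Hence $\delta$ is a nondegenerate homomorphism into $M(D\otimes C)$.

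*Injectivity.* Put $\delta_\phi=S_\phi\circ\delta$. For the trivial character $\phi=1$, this is a homomorphism fixing the generators, by (1). So it is the identity, and $\delta$ is injective.

*The coaction identity.* Slicing its two sides by $\phi\otimes\psi$ gives $\delta_\phi\circ\delta_\psi$ and $\delta_{\phi\psi}$. These agree on the generators, by (1). So the two sides are homomorphisms that agree on the generators, and they are equal.

We can now describe the covariant representations of $\delta$. For any Cuntz–Krieger pair $(t,\pi)$, the operators $((t\times\pi)\otimes\mathrm{id})\delta(k_X(\xi))$ and $t'(\xi)$ are equal, since by (1) and (5) they have the same slices. Test covariance on generators, using (4) for those in $k_A(A)$. We find that **$(t\times\pi,\mu)$ is covariant if and only if $\mu$ commutes with $\pi$ and**
$$W_\mu(t(\xi)\otimes1)=W_\rho(\kappa)(t(\xi)\otimes1)W_\mu\qquad(\xi\in X).\tag{6}$$

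## 4. The two algebras have the same representations

We have $B=A\otimes C_0(G)$, and $Y=X\otimes C_0(G)$ as a right Hilbert module. Indeed, on $C_c(E^1)\odot C_c(G)$ the inner product of $Y$ is
$$\langle\xi\otimes f,\eta\otimes f'\rangle=\langle\xi,\eta\rangle\otimes\bar ff'.\tag{7}$$
This subspace is dense in $Y$. The reason is that a compact set is covered by finitely many open sets on which $s_F$ is injective, so on functions supported in it the module norm is at most a constant times the supremum norm.

**Proposition.** *The formulas*
$$\Pi(a\otimes f)=\pi(a)\mu(f),\qquad T(\xi\otimes f)=t(\xi)\mu(f)\tag{8}$$
*give a bijection between the Cuntz–Krieger $F$-pairs $(T,\Pi)$ on $H$ and the covariant representations $(t\times\pi,\mu)$ of $(D,\delta)$ on $H$.*

*Proof.* **Pairs.** We first show that (8) matches all $F$-pairs with the triples $(t,\pi,\mu)$ in which $(t,\pi)$ is an $E$-pair and $\mu$ is a nondegenerate representation of $C_0(G)$ commuting with $\pi$.

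Nondegenerate representations $\Pi$ of $A\otimes C_0(G)$ correspond to commuting nondegenerate $\pi$ and $\mu$. Given $t$, define $T$ on $X\odot C_0(G)$ by (8). By (7), $T(y)^*T(y')=\Pi(\langle y,y'\rangle)$, so $T$ is contractive and extends to $Y$.

Conversely, suppose $T$ is given. For finite sums $w=\sum\mu(f_i)w_i$ and $w'=\sum\mu(f'_l)w'_l$ in $H$, (7) gives
$$\Big\langle\sum T(\xi\otimes f_i)w_i,\ \sum T(\eta\otimes f'_l)w'_l\Big\rangle=\big\langle w,\pi(\langle\xi,\eta\rangle)w'\big\rangle.$$
Such sums are dense in $H$. So $t(\xi)w=\sum T(\xi\otimes f_i)w_i$ is well defined and extends to a bounded operator, and $(t,\pi)$ is the unique $E$-pair satisfying (8).

Fix corresponding $(T,\Pi)$ and $(t,\pi,\mu)$. As $\mu$ is nondegenerate,
$$[T(Y)H]=[t(X)H]=K.$$

**The relation (CK2).** The map $r_F$ is $r\times\mathrm{id}$ composed with the homeomorphism $(e,g)\mapsto(e,\kappa(e)g)$. So regularity in $F$ can be tested with $r\times\mathrm{id}$. If $V$ witnesses the regularity of $v$, then its product with a compact neighbourhood of $g$ witnesses that of $(v,g)$. If $V'$ witnesses the regularity of $(v,g)$, then $\{v':(v',g)\in V'\}$ witnesses that of $v$.

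Hence $J_F=J_E\otimes C_0(G)$ and $[\Pi(J_F)H]=[\pi(J_E)H]$. So (CK2) for $(T,\Pi)$ is the same condition as (CK2) for $(t,\pi)$.

**The relation (CK1).** Let $R$ and $\rho$ be the edge representations of $(T,\Pi)$ and $(t,\pi)$. Both act on $K$. Let $p$ and $q$ be the coordinate projections of $E^1\times G$, and put $c=(\kappa\circ p)\,q$, so that $r_F=(r\circ p,c)$. By (8),
$$R(h\circ p)=\rho(h),\qquad R(f\circ q)\,t(\xi)=t(\xi)\mu(f)\qquad(h\in C_b(E^1),\ f\in C_0(G)).$$
Therefore (3) and (4) give the key identity
$$W_R(c)(t(\xi)\otimes1)=W_R(\kappa\circ p)\,W_R(q)\,(t(\xi)\otimes1)=W_\rho(\kappa)(t(\xi)\otimes1)W_\mu.\tag{9}$$

Now (CK1) for $(T,\Pi)$ says that the inclusion $K\to H$ intertwines the nondegenerate representations $b\mapsto R(b\circ r_F)$ and $\Pi$ of $A\otimes C_0(G)$. This holds if and only if it holds on each tensor factor. On $A$ it reads $\pi(a)|_K=\rho(a\circ r)$, which is (CK1) for $(t,\pi)$. On $C_0(G)$ it reads
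$$\mu(f)|_K=R(f\circ c)\qquad(f\in C_0(G)).\tag{10}$$
By (4), this is equivalent to $W_\mu|_{K\otimes L}=W_R(c)$. The ranges of the operators $t(\xi)\otimes1$ span a dense subspace of $K\otimes L$, so by (9) it is equivalent to (6).

Thus $(T,\Pi)$ is Cuntz–Krieger if and only if $(t,\pi)$ is Cuntz–Krieger and $(t\times\pi,\mu)$ is covariant. ∎

## 5. Proof of the theorem

The coaction was constructed in §3. Represent $P=D\rtimes_\delta G$ faithfully and nondegenerately, and write $(j,j_G)=(t\times\pi,\mu)$. The Proposition gives a Cuntz–Krieger $F$-pair $(T,\Pi)$. The homomorphism $\Phi=T\times\Pi$ satisfies (2), so it maps $C^*(F)$ into $P$.

*Injectivity.* By the Proposition, a faithful nondegenerate representation of $C^*(F)$ comes from a covariant representation, and hence from a representation $\tau$ of $P$. By (8) it agrees with $\tau\circ\Phi$ on generators. So $\tau\circ\Phi$ is faithful, and $\Phi$ is injective.

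*Surjectivity.* Let $Q$ be the range of $\Phi$, and let $\mathcal S=\pi(A)\cup t(X)\cup t(X)^*$. By (10), $\mu(f)T(y)=T((f\circ c)y)$ for $y\in Y$. Using (8) and taking adjoints, we get
$$\mu(f)\,x\,\mu(f')\in Q\qquad(x\in\mathcal S,\ f,f'\in C_0(G)).$$
Let $(m_i)$ be a contractive approximate identity of $\mu(C_0(G))$. It converges strictly to $1$ in $M(P)$, since $j_G$ is nondegenerate. For $x_1,\dots,x_n\in\mathcal S$ we have $x_n\mu(f)\in P$. Hence, with convergence in norm,
$$x_1\cdots x_n\,\mu(f)=\lim_i\,(m_ix_1m_i)\cdots(m_ix_{n-1}m_i)\,(m_ix_n\mu(f))\in Q.$$
These elements span a dense subspace of $P$, so $Q=P$.

*Equivariance.* Right translation by $g$ and the dual action of $g$ both replace $f$ by $f(\,\cdot\,g)$ in (2). ∎

**Remark.** Omitting (CK2) throughout proves the same theorem for the Toeplitz algebras of $E$ and $E\times_\kappa G$.
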